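\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{\mathsf{T}}

\title{A short proof of the Greaves--Yatsyna conjecture\\ on characteristic polynomials of $\{\pm1\}$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greaves and Phan counted, for large $n$, the residues modulo $2^e$ of the characteristic polynomials of $n\times n$ $\{\pm1\}$-matrices with unit diagonal, in the general, symmetric, and skew-symmetric cases. Their symmetric count settled a conjecture of Greaves and Yatsyna. We give short, self-contained proofs of all three counts. The lower bounds all come from one inclusion--exclusion identity for walks. The same argument shows that the order from which the counts hold is $\Theta(2^{e/2})$, $\Theta(2^{e/3})$, and $\Theta(2^{e/4})$, respectively.
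\end{abstract}

\section{Introduction}

The coefficients of the characteristic polynomial of a $\{\pm1\}$-matrix obey many congruences modulo powers of $2$. For symmetric matrices, these congruences are used to exclude systems of equiangular lines~\cite{GPZ,GSY,GY}, so it is useful to know whether all of them have been found. Write $\mathsf S_n$ for the set of symmetric $n\times n$ $\{\pm1\}$-matrices with unit diagonal. The known congruences give the following bound.

\begin{theorem}[Greaves--Yatsyna~\cite{GY}]\label{thm:GY}
For $e\geqslant3$, the characteristic polynomials of the matrices in $\mathsf S_n$ occupy at most $2^{\binom{e-2}{2}}$ classes modulo $2^e$ if $n$ is even, and at most $2^{\binom{e-2}{2}+1}$ classes if $n$ is odd.
\end{theorem}

Greaves and Yatsyna conjectured that equality holds once $n$ is large. Greaves and Phan~\cite{GP} proved this. They also solved the corresponding problems for unrestricted matrices and for skew-symmetric ones, whose characteristic polynomials had been studied by Klanderman et al.~\cite{KMPRS}. We give simpler proofs of their three theorems.

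\subsection{Main definitions and results}

For a matrix $M$ of order $n$, write $\det(xI-M)=\sum_k a_k(M)x^{n-k}$, with $a_k(M)=0$ for $k>n$. Let $\mathsf U_n$ consist of all $n\times n$ $\{\pm1\}$-matrices with unit diagonal, and let $\mathsf T_n$ consist of those $M\in\mathsf U_n$ with $M+M^\tp=2I$. For $\mathsf M_n\subseteq\mathsf U_n$, put
\[
\mathcal C_e(\mathsf M_n)=\{(a_2(M),\dots,a_e(M))\bmod 2^e : M\in\mathsf M_n\}.
\]
We always have $a_1=-n$, and $2^e\mid a_k$ for $k>e$ by Lemma~\ref{lem:F}. So $|\mathcal C_e(\mathsf M_n)|$ is the number of characteristic polynomials modulo $2^e$. The next three theorems are those of~\cite{GP}.

\begin{theorem}\label{thm:U}
Given $e\geqslant1$, there is an $N$ such that, for $n>N$, the set $\mathcal C_e(\mathsf U_n)$ consists of all tuples $(a_2,\dots,a_e)\bmod 2^e$ in which $2^{k-1}\mid a_k$ for every $k$.
\end{theorem}

\begin{theorem}\label{thm:S}
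Given $e\geqslant3$, there is an $N$ such that, for $n>N$,
\[
|\mathcal C_e(\mathsf S_n)|=\begin{cases}2^{\binom{e-2}{2}},& n\text{ even},\\ 2^{\binom{e-2}{2}+1},& n\text{ odd}.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:T}
Given $e\geqslant3$, there is an $N$ such that, for $n>N$,
\[
|\mathcal C_e(\mathsf T_n)|=\begin{cases}2^{\lfloor\frac{e-1}{2}\rfloor\lfloor\frac{e-2}{2}\rfloor},& n\text{ even},\\ 2^{\lfloor\frac{e-2}{2}\rfloor\lfloor\frac{e-3}{2}\rfloor},& n\text{ odd}.\end{cases}
\]
\end{theorem}

Greaves and Phan leave open how small $N$ can be. Our construction answers this up to a constant factor.

\begin{theorem}\label{thm:N}
As $e\to\infty$, the least admissible $N$ is $\Theta(2^{e/2})$ in Theorem~\ref{thm:U}, $\Theta(2^{e/3})$ in Theorem~\ref{thm:S}, and $\Theta(2^{e/4})$ in Theorem~\ref{thm:T}.
\end{theorem}

\subsection{Outline of the proofs}

View a matrix as $J-2A$, where $A$ is the adjacency matrix of a digraph and $J$ is the all-ones matrix. The conjecture rests on the following fact about the paths $P_k$ on $k\geqslant3$ vertices.
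\begin{quote}
\emph{Replacing two components $P_{k-1}$ of a graph by $P_k$ and $P_{k-2}$ leaves $a_0,\dots,a_{k-1}$ unchanged and adds exactly $(-2)^k$ to $a_k$.}
\end{quote}
The reason is that, by inclusion--exclusion, the replacement affects walk counts only through the walks that visit both ends of $P_k$. Thus the coefficients can be adjusted one after another. The same replacement works for digraphs and for tournaments.

From~\cite{GP} we take the idea of changing a binary digit of a coefficient by means of extra components, and the use of paths and of joins of tournaments. There the components are \emph{added}, so their side effects must be made to vanish modulo a power of $2$. This calls for two types of lift graph, two types of lift tournament, an analysis of walk polynomials, and an induction on $e$. We instead \emph{exchange} two pieces of equal order. The earlier coefficients then do not move at all, the later ones can be ignored, and none of those tools is needed.

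The upper bounds are not new, but we prove them too, including Theorem~\ref{thm:GY}. No result of~\cite{GP} or~\cite{GY} is assumed.

\subsection{Organisation}

Section~\ref{sec:prelim} expresses the coefficients in terms of walks. Section~\ref{sec:toggles} describes the exchange and uses it to prove Theorem~\ref{thm:U}. Theorems~\ref{thm:S}, \ref{thm:T}, and~\ref{thm:N} are proved in Sections~\ref{sec:S}, \ref{sec:T}, and~\ref{sec:N}, respectively.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite, with no loops or repeated arcs. A \textbf{graph} is a digraph whose adjacency matrix $A$ is symmetric, and a \textbf{tournament} is one with $A+A^\tp=J-I$. Under $A\mapsto J-2A$, the digraphs, graphs, and tournaments on $\{1,\dots,n\}$ correspond to $\mathsf U_n$, $\mathsf S_n$, and $\mathsf T_n$.

For a digraph $\Gamma$, let $a_k=a_k(J-2A)$. Let $w_j=\one^\tp A^j\one$ be the number of walks of length $j$, and $t_j=\operatorname{tr}A^j$ the number of closed ones. Define the formal power series
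\[
F=\sum_{k\geqslant0}a_k\Bigl(-\frac y2\Bigr)^k,\qquad W=\sum_{j\geqslant0}w_jy^j,\qquad D=\det(I-yA).
\]
Decorations are inherited: $F'$ belongs to $\Gamma'$, $W^+$ to $\Gamma^+$, and so on. We write $O(y^k)$ for a series divisible by $y^k$. Factorising $D$ over the eigenvalues of $A$ gives
\begin{equation}\label{eq:D}
D=\exp\Bigl(-\sum_{j\geqslant1}\frac{t_j}{j}\,y^j\Bigr).
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{GY}}]\label{lem:F}
For every digraph, $F=D\,(1+\tfrac12yW)$. In particular, $2^{k-1}\mid a_k$ for $k\geqslant1$.
\end{lemma}
\begin{proof}
Since $J=\one\one^\tp$ and $W=\one^\tp(I-yA)^{-1}\one$, the matrix determinant lemma gives
\begin{equation}\label{eq:rankone}
\det(I-yA+cyJ)=D\,(1+cyW)
\end{equation}
for every scalar $c$. For $c=\frac12$, the left side is $\det(I+\frac y2(J-2A))=F$. Hence $2F$ has integer coefficients.
\end{proof}

\begin{lemma}\label{lem:small}
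A tournament of order $n$ has $a_2=n(n-1)$. A graph of order $n$ with $m$ edges has $a_2=0$ and $a_3\equiv4nm\pmod 8$.
\end{lemma}
\begin{proof}
The number $(-1)^ka_k$ is the sum of the principal $k\times k$ minors of $J-2A$. Each $2\times2$ principal minor is $2$ for a tournament and $0$ for a graph. For a graph, a $3\times3$ principal minor is $-4$ if its three vertices span an odd number of edges, and $0$ otherwise. Each edge lies in $n-2$ triples, so $a_3\equiv4(n-2)m\pmod 8$.
\end{proof}

\section{Toggles and the proof of Theorem~\ref{thm:U}}\label{sec:toggles}

\subsection{Definitions}

We work in one of three classes: digraphs, graphs, or tournaments. In the first two, the \textbf{sum} $\Gamma+\Delta$ is the disjoint union. For tournaments, it is the disjoint union together with all arcs from $\Delta$ to $\Gamma$. The adjacency matrix of a sum is block triangular, so $t_j$ is additive in all three classes. In the first two, $w_j$ is additive as well.

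Let $\Lambda^-$ and $\Lambda^+$ be members of the class with the same order, which we call the order of the pair. The pair is a $(k,i)$-\textbf{toggle} for $n$ if, in every sum of order $n$ with a summand $\Lambda^-$, replacing that summand by $\Lambda^+$ fixes $a_0,\dots,a_{k-1}$ and changes $a_k$ by an odd multiple of $2^i$.

\begin{lemma}\label{lem:count}
Let $\mathsf M_n$ be the set of matrices corresponding to the class, and let $\mathcal I\subseteq\{2,\dots,e\}\times\{0,\dots,e-1\}$. Suppose that for each $(k,i)\in\mathcal I$ we have a $(k,i)$-toggle for $n$, and that the orders of these toggles add up to at most $n$. Then $|\mathcal C_e(\mathsf M_n)|\geqslant2^{|\mathcal I|}$.
\end{lemma}
\begin{proof}
Choose one member of each toggle, add the chosen members in a fixed sequence, and add single vertices until the order is $n$. Take two different choices, and let $(k,i)$ be the lexicographically least index at which they differ. Pass from one sum to the other by exchanging one summand at a time. The exchange at $(k,i)$ changes $a_k$ by an odd multiple of $2^i$. An exchange at $(k,i')$ with $i'>i$ changes it by a multiple of $2^{i+1}$, and one at $(k',i')$ with $k'>k$ does not change it. So the two values of $a_k$ differ modulo $2^{i+1}$, and hence modulo $2^e$.
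\end{proof}

The pairs used below do not depend on $n$, apart from its parity. The condition on their orders therefore holds for all large $n$.

\subsection{Construction of toggles}

Let $k\geqslant2$ and $s\geqslant0$. Take disjoint sets $V_1,\dots,V_k$, called \textbf{layers}, with $|V_1|\cdots|V_k|=2^s$. Until Section~\ref{sec:N}, one may simply take $|V_1|=2^s$ and let the other layers be singletons. Draw all arcs from $V_j$ to $V_{j+1}$ for $1\leqslant j<k$, and complete the result to a member $\Lambda$ of our class as follows.
\begin{itemize}
\item For digraphs, add nothing.
\item For graphs, add the reverse of every arc.
\item For tournaments, add all arcs from $V_l$ to $V_j$ whenever $l\geqslant j+2$, and put any tournament on each layer.
\end{itemize}
No arc raises the index of the layer by more than one. Consequently,
\begin{equation}\label{eq:short}
\text{every walk from $V_1$ to $V_k$ has length at least $k-1$, and exactly $2^s$ have length $k-1$.}
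\end{equation}
Writing $\Lambda\setminus X$ for the result of deleting the vertices in $X$, we define the $(k,s)$-\textbf{pair} by
\[
\Lambda^-=(\Lambda\setminus V_1)+(\Lambda\setminus V_k),\qquad \Lambda^+=\Lambda+\bigl(\Lambda\setminus(V_1\cup V_k)\bigr).
\]
Its two members have the same order. Whenever this pair is under discussion, $\Gamma^-$ denotes an arbitrary sum with a summand $\Lambda^-$, and $\Gamma^+$ is the result of replacing that summand by $\Lambda^+$. Call a walk in $\Lambda$ \textbf{long} if it meets both $V_1$ and $V_k$.

\begin{lemma}\label{lem:IE}
The difference $t_j^+-t_j^-$ is the number of long closed walks of length $j$. For digraphs and graphs, $w_j^+-w_j^-$ is the number of long walks of length $j$.
\end{lemma}
\begin{proof}
By additivity,
\[
t_j^+-t_j^-=t_j(\Lambda)-t_j(\Lambda\setminus V_1)-t_j(\Lambda\setminus V_k)+t_j\bigl(\Lambda\setminus(V_1\cup V_k)\bigr).
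\]
By inclusion--exclusion, the right side counts the closed walks of length $j$ that avoid neither $V_1$ nor $V_k$. The same argument applies to $w_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:U}}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
By Lemma~\ref{lem:F}, every tuple in $\mathcal C_e(\mathsf U_n)$ has the stated form. There are $\prod_{k=2}^e2^{e-k+1}=2^{\binom e2}$ tuples of this form.

In the class of digraphs, $\Lambda$ has no closed walk of positive length, and its long walks are the $2^s$ walks in~\eqref{eq:short}. By Lemma~\ref{lem:IE} and~\eqref{eq:D}, we have $D^+=D^-$ and $W^+-W^-=2^sy^{k-1}$. Lemma~\ref{lem:F} then gives $F^+-F^-=2^{s-1}y^k+O(y^{k+1})$. So the $(k,s)$-pair is a $(k,k+s-1)$-toggle for every $n$. Now apply Lemma~\ref{lem:count} to the $\binom e2$ indices $(k,i)$ with $2\leqslant k\leqslant e$ and $k-1\leqslant i<e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:S}}\label{sec:S}

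\subsection{Lower bound}

\begin{proposition}\label{pro:S}
In the class of graphs, the $(k,s)$-pair with $k\geqslant3$ is a $(k,k+s)$-toggle for every $n$.
\end{proposition}
\begin{proof}
By~\eqref{eq:short} and reversal of walks, the shortest long walks have length $k-1$, and there are $2^{s+1}$ of them. A long closed walk crosses the layers in both directions, so its length is at least $2k-2\geqslant k+1$. By Lemma~\ref{lem:IE} and~\eqref{eq:D},
\[
W^+-W^-=2^{s+1}y^{k-1}+O(y^k),\qquad D^+-D^-=O(y^{k+1}).
\]
Lemma~\ref{lem:F} gives $F^+-F^-=2^sy^k+O(y^{k+1})$. Thus $a_0,\dots,a_{k-1}$ are fixed and $a_k$ changes by $(-2)^k2^s$.
\end{proof}

\begin{example}
For $s=0$ we have $\Lambda^-=P_{k-1}+P_{k-1}$ and $\Lambda^+=P_k+P_{k-2}$, which is the replacement described in the introduction. When $k=3$, the graph $P_2+P_2$ has four triples spanning an odd number of edges, and $P_3+P_1$ has two. Accordingly, $a_3$ drops from $16$ to $8$.
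\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Proposition~\ref{pro:S}, there is a $(k,i)$-toggle for each of the $\binom{e-2}{2}$ indices with $3\leqslant k\leqslant i<e$. If $n$ is odd, then Lemma~\ref{lem:small} shows that $(P_1+P_1,\,P_2)$ is a $(3,2)$-toggle, which provides one more index. Hence, by Lemma~\ref{lem:count}, the bound of Theorem~\ref{thm:GY} is attained for all large $n$.
\end{proof}

\subsection{Upper bound}

The conjecture is now proved. For completeness, we add a short proof of Theorem~\ref{thm:GY}. Its ingredients are those of~\cite{GY}: Euler graphs, and the rotation and reversal of closed walks, as in Harary and Schwenk~\cite{HS} (see also~\cite{JTWZ}). The standard product expansion of $D$ takes the place of the computation with Newton's identities in~\cite{GY}.

\begin{lemma}\label{lem:square}
Let $\Gamma$ be a graph. Then $w_j$ is even for all $j\geqslant1$. If $\Gamma'$ is a graph with $W'\equiv W\pmod 4$, then $D'=R^2D$ for some $R\in1+y^2\Z[[y]]$.
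\end{lemma}
\begin{proof}
Consider two-way infinite walks $(v_i)_{i\in\Z}$ of least period $d$, and let $c_d$ be the number of their classes under shifting. Then $c_1=0$ and $t_j=\sum_{d\mid j}dc_d$, so~\eqref{eq:D} gives $D=\prod_{d\geqslant2}(1-y^d)^{c_d}$.

Reversal is an involution on these classes. If it fixes $f_d$ of them, then $c_d\equiv f_d\pmod2$. For a walk in a fixed class, the integers $h$ such that $v_{h-i}=v_i$ for all $i$ form one residue class modulo $d$. No such $h$ is odd, since $v_{(h-1)/2}\ne v_{(h+1)/2}$. Hence $d$ is even. Moreover, exactly two walks in the class satisfy $v_{-i}=v_i$ for all $i$, because $2u\equiv h\pmod d$ has two solutions $u$. Every walk $v_0,\dots,v_j$ with $j\geqslant1$ extends uniquely to an infinite walk with $v_{-i}=v_i=v_{i+2j}$ for all $i$. Therefore
\[
w_j=2\sum_{d\mid j}f_{2d}\qquad(j\geqslant1).
\]
So $w_j$ is even, and, by induction, $W\bmod4$ determines the parity of every $f_d$, and hence of every $c_d$. Take $R=\prod_{d\geqslant2}(1-y^d)^{(c'_d-c_d)/2}$.
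\end{proof}

\begin{lemma}\label{lem:odd}
Let $\Gamma$ and $\Gamma'$ be graphs of the same odd order $n$, and let $k\geqslant4$. If $a_j\equiv a'_j\pmod{2^k}$ for all $j<k$, then $a_k\equiv a'_k\pmod{2^k}$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices of odd degree in $\Gamma$. Interchange edges and non-edges between $X$ and its complement. This conjugates $J-2A$ by a diagonal sign matrix. It also makes every degree even, since $|X|$ is even and $n-|X|$ is odd (Seidel~\cite{Seidel}). So we may assume that all degrees in $\Gamma$ and $\Gamma'$ are even. Then $4$ divides $w_j=(A\one)^\tp A^{j-2}(A\one)$ for $j\geqslant2$. Also $w_0=n$, and $2w_1\equiv a_3\pmod 8$ by Lemma~\ref{lem:small}. Hence $W'\equiv W\pmod4$, and $D'=R^2D$ as in Lemma~\ref{lem:square}.

Put $G=2F=D(2+yW)=2+ny+O(y^2)$, so that $G'\equiv R^2G\pmod4$. The coefficient of $y^j$ in $G$ is $\pm a_j/2^{j-1}$. Thus $G$ and $G'$ agree modulo $4$ in all degrees below $k$, and we must show that they agree modulo $2$ in degree $k$. This is clear if $R\equiv1\pmod2$. Otherwise, write $R\equiv1+y^rU\pmod2$ with $r\geqslant2$ and $U\in1+y\Z[[y]]$. Then
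\[
G'-G\equiv(2y^rU+y^{2r}U^2)\,G\pmod4.
\]
Since $n$ is odd and $2r>r+1$, the coefficient of $y^{r+1}$ on the right is $2$ modulo $4$. This forces $r+1\geqslant k$. Modulo $2$, the right side is $O(y^{2r})$, and $2r\geqslant2k-2>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GY}]
Recall that $a_2=0$. If $n$ is even, then $W\equiv0\pmod2$ by Lemma~\ref{lem:square}, so $2^k\mid a_k$ by Lemma~\ref{lem:F}. This leaves at most $\prod_{k=3}^e2^{e-k}=2^{\binom{e-2}{2}}$ classes. If $n$ is odd, then $4\mid a_3$, so $a_3$ has at most $2^{e-2}$ residues modulo $2^e$. For $4\leqslant k\leqslant e$, Lemma~\ref{lem:odd} leaves at most $2^{e-k}$ residues for $a_k$ once the earlier residues are given. The product is $2^{\binom{e-2}{2}+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:T}}\label{sec:T}

Let $\delta=1$ if $n$ is even and $\delta=0$ if $n$ is odd, and put
\[
\mathcal I=\{(k,i): k\text{ even},\ 4\leqslant k\leqslant e,\ k-\delta\leqslant i<e\}.
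\]
Then $|\mathcal I|=(e+\delta-4)+(e+\delta-6)+\cdots$, where only positive terms are included. This sum equals $\lfloor\frac{e+\delta-2}{2}\rfloor\lfloor\frac{e+\delta-3}{2}\rfloor$. So we must prove that $|\mathcal C_e(\mathsf T_n)|=2^{|\mathcal I|}$ for large $n$.

\subsection{Upper bound}

Here we follow~\cite{GP}.

\begin{lemma}\label{lem:Tub}
For all $n$, we have $|\mathcal C_e(\mathsf T_n)|\leqslant2^{|\mathcal I|}$.
\end{lemma}
\begin{proof}
For $M\in\mathsf T_n$, the matrix $M-I$ is skew-symmetric, so its principal minors of odd order vanish. Its characteristic polynomial is $\sum_ja_j(x+1)^{n-j}$, and therefore
\begin{equation}\label{eq:skew}
\sum_{j=0}^{k}\binom{n-j}{k-j}a_j=0\qquad\text{for odd }k\leqslant n.
\end{equation}
Let $k\leqslant\min(e,n)$, and suppose that $a_0,\dots,a_{k-1}$ are given modulo $2^e$. If $k=2$ or $k$ is odd, then $a_k\bmod2^e$ is determined by Lemma~\ref{lem:small} or by~\eqref{eq:skew}. Suppose that $k\geqslant4$ is even. If $n$ is even, we use only $2^{k-1}\mid a_k$. If $n$ is odd, we apply~\eqref{eq:skew} to $k+1$. There $a_k$ has the odd coefficient $n-k$, and $2^k\mid a_{k+1}$, so $a_k\bmod2^k$ is determined. In both cases, at most $2^{e-k+\delta}$ residues remain for $a_k$. The product of these numbers over even $k$ with $4\leqslant k\leqslant e$ is $2^{|\mathcal I|}$.
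\end{proof}

\subsection{Lower bound}

For a tournament, it is well known that $D$ alone determines $F$. Indeed, write $D=\sum_jd_jy^j$. Both sides of~\eqref{eq:rankone} are affine in $c$, and $J-A=I+A^\tp$. Averaging the cases $c=0$ and $c=1$ gives
\begin{equation}\label{eq:tour}
2F=D+\det\bigl((1+y)I+yA^\tp\bigr)=\sum_{j=0}^nd_j\,y^j\bigl(1+(-1)^j(1+y)^{n-j}\bigr).
\end{equation}
The polynomial multiplying $d_j$ is $2y^j+O(y^{j+1})$ for even $j$, and $-(n-j)y^{j+1}+O(y^{j+2})$ for odd $j$.

\begin{proposition}\label{pro:T}
In the class of tournaments, let $k\geqslant3$.
\begin{enumerate}
\item[(i)] If $k$ is even, then the $(k,s)$-pair is a $(k,k+s)$-toggle for every $n$.
\item[(ii)] If $k$ is odd, then the $(k,0)$-pair is a $(k+1,k)$-toggle for every even $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
A long closed walk must go from $V_1$ to $V_k$ and return, so its length is at least $k$. One of length $k$ consists of one of the $2^s$ walks in~\eqref{eq:short} and the arc back to its first vertex, started at any of its $k$ vertices. By Lemma~\ref{lem:IE}, we have $t_j^+=t_j^-$ for $j<k$ and $t_k^+-t_k^-=k2^s$. By~\eqref{eq:D}, there is an integer $b$ with
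\[
D^+-D^-=-2^sy^k+by^{k+1}+O(y^{k+2}).
\]
In case (i), equation~\eqref{eq:tour} gives $F^+-F^-=-2^sy^k+O(y^{k+1})$, as required. In case (ii), it gives
\[
F^+-F^-=\tfrac12(n-k+2b)\,y^{k+1}+O(y^{k+2}).
\]
So $a_0,\dots,a_k$ are fixed and $a_{k+1}$ changes by $2^k(n-k+2b)$, an odd multiple of $2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Proposition~\ref{pro:T} supplies a toggle for every $(k,i)\in\mathcal I$: part (i) when $i\geqslant k$, and part (ii) when $i=k-1$. Now combine Lemmas~\ref{lem:count} and~\ref{lem:Tub}.
\end{proof}

\section{Proof of Theorem~\ref{thm:N}}\label{sec:N}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $\kappa=2$, $3$, or $4$ for digraphs, graphs, or tournaments, respectively, and let $e\geqslant4$.

By Lemma~\ref{lem:count}, we may take $N$ to be the total order of the toggles used. These are distinct $(k,s)$-pairs with $\kappa\leqslant k\leqslant e$ and $0\leqslant s\leqslant e$, together with at most $e$ further toggles of order at most $2e$. Choose the layers of each $(k,s)$-pair to have sizes $2^{\lfloor s/k\rfloor}$ or $2^{\lceil s/k\rceil}$. The pair then has order at most $4k2^{s/k}$. The pairs with $k=\kappa$ contribute a geometric series with sum $O(2^{e/\kappa})$. All the other toggles together contribute $O(e^32^{e/(\kappa+1)})$. Hence $N=O(2^{e/\kappa})$ suffices.

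Conversely, each of our upper bounds is a product $\prod_km_k$, where $m_k$ bounds the number of residues of $a_k$ once the earlier residues are given. In every case, $m_k=1$ for $k<\kappa$ and $m_\kappa\geqslant2^{e-\kappa}$. If the bound is attained at order $n$, then $a_\kappa$ must therefore take at least $2^{e-\kappa}$ values. But $a_\kappa$ is, up to sign, a sum of $\binom n\kappa$ minors of absolute value at most $\kappa!$, so $|a_\kappa|\leqslant n^\kappa$. Thus $2n^\kappa+1\geqslant2^{e-\kappa}$. Taking $n=N+1$ gives $N=\Omega(2^{e/\kappa})$.
\end{proof}

\end{document}
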